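\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelitemi}{-}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\depth}{\operatorname{\mathsf{dp}}}
\newcommand{\dheight}{\operatorname{\mathsf{dh}}}
\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\nrm}{\operatorname{\mathsf{nrm}}}
\newcommand{\safe}{\operatorname{\mathsf{safe}}}
\newcommand{\prof}{\operatorname{\mathsf{prof}}}
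\newcommand{\POP}{\ensuremath{\mathrm{POP}^{*}}}
\newcommand{\POPPS}{\ensuremath{\mathrm{POP}^{*}_{\mathrm{PS}}}}
\newcommand{\irew}{\xrightarrow{\mathsf{i}}}
\newcommand{\inorm}{\mathrel{\xrightarrow{\mathsf{i}}{}^{!}}}
\newcommand{\gsq}{>_{\mathsf{pop}}}
\newcommand{\geqsq}{\geqslant_{\mathsf{pop}}}
\newcommand{\gpop}{>_{\mathsf{pop*}}}
\newcommand{\geqpop}{\geqslant_{\mathsf{pop*}}}
\newcommand{\gps}{>_{\mathsf{pop*ps}}}
\newcommand{\gmul}{>^{\mathsf{mul}}}
\newcommand{\geqmul}{\geqslant^{\mathsf{mul}}}
\newcommand{\gpopmul}{>_{\mathsf{pop*}}^{\mathsf{mul}}}
\newcommand{\geqpopmul}{\geqslant_{\mathsf{pop*}}^{\mathsf{mul}}}

\title{Polynomial Path Orders: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{polynomial path order} \POP\ of Avanzini and Moser restricts the
multiset path order so that compatible constructor \emph{term rewrite systems}
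(\emph{TRSs} for short) have polynomial innermost runtime complexity. The known
proofs of this theorem translate terms to sequences and analyse a second path
order on these. We give a short proof that works on derivations directly, by
induction on the precedence. It rests on two elementary facts: a rewrite step
adds at most a constant to the depth of a term, and there are only polynomially
many multisets of boundedly many numbers up to $n$. With one further case, the
proof also covers the extension of \POP\ by parameter substitution.
\end{abstract}

\section{Introduction}\label{s:intro}

A constructor TRS can be read as a first-order functional program, possibly a
nondeterministic one. Under call-by-value, running the function $f$ on values
$v_1,\dots,v_m$ means performing an innermost derivation
\[
  f(v_1,\dots,v_m) \irew t_1 \irew t_2 \irew \cdots ,
\]
and the running time is the number of steps. Avanzini and
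Moser~\cite{AM08,AM12,AM13} found a syntactic criterion under which this number
is polynomial. Their \emph{polynomial path order} (\POP\ for short) divides
arguments into \emph{normal} and \emph{safe} ones, as in the predicative
recursion of Bellantoni and Cook~\cite{BC92}. The main theorem of~\cite{AM12}
says that if \POP\ orients all rules, then the length of the above derivation is
bounded by a polynomial in the depth of the normal arguments.

\subsection{Motivation and Contributions}

The proof in~\cite{AM12} takes three sections. Terms are interpreted as
sequences, and two further orders on sequences are introduced, each through
approximations with two parameters. The length of descents in these orders is
estimated, and rewrite steps are embedded, first at the root and then below
contexts. Finally, infinitely many rules are added to remove stuck terms. We show
that none of these constructions is needed.

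The obstacle to a plain induction on the precedence is composition. To estimate
the cost of $g(h(x;);)$, where normal arguments stand before the semicolon, one
must know how large the result of $h$ is. Its size can be exponential.

\begin{example}\label{ex:dup}
The following TRS, taken from~\cite{AM12}, is compatible with \POP.
\[
  \m{btree}(\m{0};) \to \m{leaf} \qquad
  \m{btree}(\m{s}(x);) \to \m{dup}(;\m{btree}(x;)) \qquad
  \m{dup}(;y) \to \m{node}(y,y)
\]
It turns $\m{btree}(\m{s}^n(\m{0});)$ into a tree with $2^n$ leaves in $2n+1$
innermost steps.
\end{example}

The bound to be proved, however, speaks only about depth, and depth grows by at
most a constant per step. So the time bound for $h$, which is the induction
hypothesis, already bounds the depth of the result of $h$. This gives the
following.

\begin{description}
\item[A direct proof.]
We prove the main theorem of~\cite{AM12} with quasi-precedences and multiset
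status, and without assuming that the TRS is confluent, left-linear or completely
defined (Theorem~\ref{t:main}). The only result we import is that the multiset
order on natural numbers is a strict order. The printed statement in~\cite{AM12}
omits a proviso on the precedence without which it fails.
Remark~\ref{r:proviso} explains this, and how our formulation includes the
intended one.

\item[An explicit bound.]
The polynomial is given by a two-line recurrence. Its degree is at most doubly
exponential in the height of the precedence, and such growth does occur
(Corollary~\ref{c:degree} and Example~\ref{ex:degree}).

\item[Parameter substitution.]
The same polynomial serves for the order \POPPS\ (Theorem~\ref{t:ps}).
\end{description}

\subsection{Related Work}

The order and the theorem are due to Avanzini and Moser. Their
proofs~\cite{AM08,AM12}, including the revised one in the journal
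version~\cite{AM13}, go through a path order on sequences that originates with
Arai and Moser~\cite{ArM05}. So does the proof for the small polynomial path
order of Avanzini, Eguchi and Moser~\cite{AEM12}, a restriction of \POP\ that
yields tight degrees. We know of no earlier proof for \POP\ that avoids this
route.

The ingredients of our argument are old. Its overall shape, an induction over
definitions with bounds that depend on normal arguments only, is that of the
soundness proof of Bellantoni and Cook~\cite{BC92}. Counting calls rank by rank
is standard in the work on light path orders and quasi-interpretations, see
Marion~\cite{M03} and Bonfante, Marion and Moyen~\cite{BMM11}. Closest to our
Section~\ref{s:count} is the analysis by Baillot, Dal Lago and
Moyen~\cite{BDM06} of nondeterministic programs with at most one recursive call
per rule. Multiset orders are used to obtain polynomial bounds in a similar way
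by Amadio and Dabrowski~\cite{AD07}, and polynomials iterated along the
precedence appear in Cichon and Marion~\cite{CM00}. All these works rely on a
bound on values that is obtained separately, from a bounding lemma or a
quasi-interpretation. Here the bound on values is a by-product of the bound on
time. Finally, Lemma~\ref{l:innermost} is folklore. Its first part also underlies
the dependency tuples of Noschinski, Emmes and Giesl~\cite{NEG11}.

\subsection{Outline}

Section~\ref{s:basics} fixes notation, and Section~\ref{s:pop} defines the order
and states the theorem. Section~\ref{s:rhs} bounds the cost of one right-hand
side, and Section~\ref{s:count} completes the proof by counting recursive calls.
Parameter substitution is treated in Section~\ref{s:ps}, and
Section~\ref{s:conclusion} concludes.

\section{Preliminaries}\label{s:basics}

We set $\max\varnothing = 0$. All polynomials have coefficients in $\N$.

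Let $>$ be a relation and $\approx$ an equivalence on some set. For finite
multisets we write $A \geqmul B$ if $A = X \uplus A'$ and $B = Y \uplus B'$,
where $\approx$ matches the elements of $A'$ and $B'$ one to one, and every
$y \in Y$ satisfies $x > y$ for some $x \in X$. If this is possible with
$X \neq \varnothing$, we write $A \gmul B$. For the usual order and equality on
$\N$, the relation $\gmul$ is irreflexive and
transitive~\cite[Section~2.5]{BN98}, and $\geqmul$ is its reflexive closure.
In this case $A \gmul B$ clearly implies $\max A \geqslant \max B$.

\subsection{Term Rewriting}

We follow~\cite{BN98}. The signature $\FS$ is finite and split into
\emph{defined symbols} $\DS$ and \emph{constructors} $\CS$. A \emph{value} is a
term built from constructors and variables. A \emph{basic term} is a defined
symbol applied to values. The set of variables of $t$ is $\Var(t)$. The
\emph{depth} is given by $\depth(x) = 1$ for variables and
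$\depth(f(t_1,\dots,t_m)) = 1 + \max_j \depth(t_j)$. For every substitution
$\sigma$,
\begin{equation}\label{e:depth}
  \max_{x \in \Var(t)} \depth(x\sigma)
  \;\leqslant\; \depth(t\sigma)
  \;\leqslant\; \depth(t) + \max_{x \in \Var(t)} \depth(x\sigma) .
\end{equation}

Throughout, $\RS$ is a \emph{constructor TRS}, that is, a finite set of rules
$l \to r$ with $l$ basic and $\Var(r) \subseteq \Var(l)$. We fix a number
$K \geqslant 2$ that bounds all arities and the depths of all right-hand sides.

An \emph{innermost step} $C[l\sigma] \irew C[r\sigma]$ applies a rule $l \to r$
where the arguments of $l\sigma$ are normal forms. Normal forms may contain
defined symbols. All derivations below are innermost, and $t \inorm w$ means that
some derivation leads from $t$ to the normal form $w$. The \emph{derivation
height} $\dheight(t) \in \N \cup \{\infty\}$ is the supremum of the lengths of
derivations from $t$. The \emph{runtime complexity} of $\RS$ maps $n$ to the
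supremum of $\dheight(t)$ over basic terms $t$ of size at most $n$.

A \emph{precedence} is a preorder on $\FS$, with strict part $\succ$ and
equivalence $\sim$. It is \emph{admissible} if no constructor is equivalent to a
defined symbol. The \emph{rank} of $f \in \DS$ is
$\rk(f) = \max\{1 + \rk(g) \mid g \in \DS,\ f \succ g\}$. Equivalent symbols have
the same rank, and all ranks are less than $|\DS|$.

\section{The Polynomial Path Order}\label{s:pop}

We recall the definitions of~\cite[Section~3]{AM12}. Fix an admissible precedence
and a \emph{safe mapping}. The latter declares each argument position of each
symbol either \emph{normal} or \emph{safe}, with all positions of constructors
safe. We write $\nrm(t)$ and $\safe(t)$ for the multisets of normal and of safe
arguments of $t$, and display them as in $f(\vec{u};\vec{v})$. A term is
\emph{$f$-free} if it contains no symbol equivalent to $f$.

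\begin{definition}\label{d:eq}
\emph{Safe equivalence} $s \approx t$ holds if $s = t$, or if
$s = f(s_1,\dots,s_m)$ and $t = g(t_1,\dots,t_m)$ with $f \sim g$ and
$s_j \approx t_{\pi(j)}$ for all $j$. Here $\pi$ is a permutation such that $j$
is safe for $f$ exactly when $\pi(j)$ is safe for $g$.
\end{definition}

Below, $\geqsq$ and $\geqpop$ are the unions of the respective strict relations
with $\approx$, and multisets of terms are compared modulo $\approx$.

\begin{definition}\label{d:gsq}
For $s = f(s_1,\dots,s_k)$, the auxiliary relation $s \gsq t$ holds in the
following cases.
\begin{enumerate}
\item $s_j \geqsq t$ for some position $j$, which must be normal if $f \in \DS$.
\item $f \in \DS$ and $t = g(t_1,\dots,t_m)$ with $f \succ g$, and $s \gsq t_j$
  for all $j$.
\end{enumerate}
\end{definition}

\begin{definition}\label{d:gpop}
For $s = f(s_1,\dots,s_k)$, the relation $s \gpop t$ holds in the following
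cases.
\begin{enumerate}
\item $s_j \geqpop t$ for some position $j$.
\item $f \in \DS$ and $t = g(t_1,\dots,t_m)$ with $f \succ g$, and
  \begin{itemize}
  \item $s \gsq t_j$ for all normal positions $j$,
  \item $s \gpop t_j$ for all safe positions $j$,
  \item $t_j$ is $f$-free for all safe positions $j$ but at most one.
  \end{itemize}
\item $f \in \DS$ and $t = g(t_1,\dots,t_m)$ with $f \sim g$, and
  \begin{itemize}
  \item $\nrm(s) \gpopmul \nrm(t)$,
  \item $\safe(s) \geqpopmul \safe(t)$.
  \end{itemize}
\end{enumerate}
The TRS $\RS$ is \emph{predicative recursive} if, for some admissible precedence
and safe mapping, $l \gpop r$ holds for all its rules.
\end{definition}

\begin{remark}\label{r:proviso}
Where we ask that $t_j$ be $f$-free, \cite{AM12} asks that
\begin{equation}\tag{$\dagger$}
  \text{every function symbol of $t_j$ is strictly below some function symbol of $s$.}
\end{equation}
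When a rule $l \to r$ is oriented, clauses~2 and~3 are used only with $s = l$,
because the arguments of $l$ are values. Provided no constructor in $l$ is
strictly above the root $f$ of $l$, condition $(\dagger)$ implies that $t_j$ is
$f$-free. Under this proviso, therefore, every TRS that is predicative recursive
in the sense of~\cite{AM12} is so in ours. If ``some function symbol of $s$'' is
replaced by ``$f$'', the same holds for every admissible precedence.

The proviso is evidently intended. It follows from the definition of
admissibility in~\cite{AM09,AEM12}, and the encoding in~\cite[Section~9]{AM12}
puts all constructors below all defined symbols. It is missing from the
definition of admissibility in~\cite{AM12}, and it cannot simply be dropped. With
$\m{s} \succ \m{f} \succ \m{c}$, both arguments of $\m{c}$ in the rule
$\m{f}(\m{s}(x);) \to \m{c}(\m{f}(x;),\m{f}(x;))$ satisfy $(\dagger)$. The rule
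is then oriented, although $\dheight(\m{f}(\m{s}^n(\m{0});)) = 2^n - 1$.
\end{remark}

We need two simple properties of these relations.

\begin{lemma}\label{l:values}
Let $s$ be a value, and let $s \approx t$, $s \gsq t$ or $s \gpop t$. Then $t$ is
a value and $\Var(t) \subseteq \Var(s)$. For every $\sigma$ we have
$\depth(s\sigma) = \depth(t\sigma)$ in the first case, and
$\depth(s\sigma) > \depth(t\sigma)$ in the other two.
\end{lemma}
\begin{proof}
For $\approx$ this is an immediate induction on $s$, using admissibility. For
either strict relation only clause~1 applies to a value, and it applies at every
position. So each of $s \gsq t$ and $s \gpop t$ says precisely that
$s' \approx t$ for a proper subterm $s'$ of $s$. The claims follow from the first
case.
\end{proof}

\begin{lemma}\label{l:aux}
Let $l = f(\vec{u};\vec{v})$ be basic and $l \gsq t$. Then $t$ is $f$-free, every
variable of $t$ occurs in $\vec{u}$, and $l \gpop t$.
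\end{lemma}
\begin{proof}
We use induction on $t$. In clause~1 of Definition~\ref{d:gsq}, $u_j \geqsq t$
for a normal argument $u_j$. By Lemma~\ref{l:values}, $t$ is a value, hence
$f$-free, and $\Var(t) \subseteq \Var(u_j)$. The two orders agree on values, as
just seen, so $u_j \geqpop t$ and thus $l \gpop t$. In clause~2 the root of $t$
is below $f$, and all arguments of $t$ have the three properties by induction
hypothesis. So $t$ has the first two, and it has the third by clause~2 of
Definition~\ref{d:gpop}.
\end{proof}

This is the theorem we are going to prove.

\begin{theorem}[Avanzini and Moser]\label{t:main}
For every predicative recursive TRS $\RS$ there is a polynomial $P$, depending
only on $\RS$ and $\FS$, such that all basic terms satisfy
\[
  \dheight(f(u_1,\dots,u_k;\vec{v})) \leqslant P\bigl(\max_j \depth(u_j)\bigr) .
\]
In particular, $\RS$ has polynomially bounded runtime complexity.
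\end{theorem}

\begin{example}\label{ex:mult}
With ${\times} \succ {+} \succ \m{s} \sim \m{0}$, the following TRS is
predicative recursive.
\begin{align*}
  {+}(\m{0};y) &\to y &
  {+}(\m{s}(x);y) &\to \m{s}({+}(x;y)) \\
  {\times}(\m{0},y;) &\to \m{0} &
  {\times}(\m{s}(x),y;) &\to {+}(y;{\times}(x,y;))
\end{align*}
The last rule shows the general pattern. Its right-hand side contains one
recursive call, with smaller normal arguments. The rest of the work is done by a
symbol of lower rank, whose normal argument does not depend on the result of that
call.
\end{example}

\paragraph{Proof Outline.}
We proceed by induction on the rank. Let the normal arguments have depth at most
$n$. Lemma~\ref{l:rhs} shows that a right-hand side costs polynomially many steps
in $n$, plus the cost of at most one recursive call. That call has a smaller
multiset of normal argument depths. There are at most $(n+1)^K$ such multisets,
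and Lemma~\ref{l:count} multiplies the two bounds.

\section{The Cost of a Right-Hand Side}\label{s:rhs}

The first lemma does not involve the order.

\begin{lemma}\label{l:innermost}
\leavevmode
\begin{enumerate}
\item Suppose that $\dheight(g(w_1,\dots,w_m)) \leqslant B$ whenever
  $t_j \inorm w_j$ for all $j$. Then
  $\dheight(g(t_1,\dots,t_m)) \leqslant B + \sum_j \dheight(t_j)$.
\item If $t \inorm w$, then
  $\depth(w) \leqslant \depth(t) + K \cdot \dheight(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Until its first root step, or throughout if there is none, a derivation from
$g(t_1,\dots,t_m)$ interleaves derivations from the $t_j$. A root step is
possible only after every $t_j$ has reached a normal form $w_j$. What remains
then is a derivation from $g(w_1,\dots,w_m)$.

(2) For a rule $l \to r$, \eqref{e:depth} gives
$\depth(r\sigma) \leqslant K + \depth(l\sigma)$. Hence each step adds at most $K$
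to the depth of the whole term.
\end{proof}

Evaluation may get stuck, so we allow arbitrary normal forms as arguments.

\begin{definition}\label{d:call}
A \emph{call} $c$ is a defined symbol applied to normal forms. Its \emph{profile}
$\prof(c)$ is the multiset of the depths of its normal arguments, and $c$ is
\emph{$n$-bounded} if $\max\prof(c) \leqslant n$. For calls $c$ and $c'$ we write
$c \sqsupset c'$ if their roots are equivalent and $\prof(c) \gmul \prof(c')$.
\end{definition}

Given a polynomial $P$, define polynomials $Q^P_i$ by
\begin{equation}\label{e:Q}
  Q^P_0(n) = 0, \qquad
  Q^P_{i+1}(n) = K \cdot Q^P_i(n) + P\bigl(n + K + K \cdot Q^P_i(n)\bigr) .
\end{equation}
The first summand will pay for the arguments of a term, the second for the call
at its root.

\begin{lemma}\label{l:rhs}
Let $l$ be a basic term with root $f$, let $l\sigma$ be an $n$-bounded call, and
let $M \in \N$. Suppose that
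\begin{enumerate}
\item[(a)] for all $n'$, every $n'$-bounded call $c$ with root strictly below $f$
  has $\dheight(c) \leqslant P(n')$;
\item[(b)] every call $c$ with $l\sigma \sqsupset c$ has
  $\dheight(c) \leqslant M$.
\end{enumerate}
If $l \gpop t$ and $\depth(t) \leqslant i \leqslant K$, then
\[
  \dheight(t\sigma) \leqslant
  \begin{cases}
    Q^P_i(n) & \text{if $t$ is $f$-free,} \\
    Q^P_i(n) + M & \text{otherwise.}
  \end{cases}
\]
\end{lemma}
\begin{proof}
Since $l\sigma$ is a call, $\sigma$ maps the variables of $l$ to normal forms. No
rule applies at a constructor, so Lemma~\ref{l:values} yields:
\begin{equation}\tag{$*$}
  \text{if $s \geqpop t'$ for an argument $s$ of $l$, then $t'\sigma$ is a normal form.}
\end{equation}
We use induction on $i$. No term has depth $0$. So let
$\depth(t) \leqslant i+1 \leqslant K$, put $q = Q^P_i(n)$, and consider the
clause of Definition~\ref{d:gpop} that gives $l \gpop t$.

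\smallskip\noindent\emph{Clause 1.}
Here $\dheight(t\sigma) = 0$ by $(*)$.

\smallskip\noindent\emph{Clause 2}, where $t = g(t_1,\dots,t_m)$ and $f \succ g$.
By Lemma~\ref{l:aux}, the normal arguments of $t$ are $f$-free and satisfy
$l \gpop t_j$. Thus the induction hypothesis applies to all arguments of $t$, and
at most one of them is not $f$-free. This gives
\[
  \sum_j \dheight(t_j\sigma) \leqslant Kq + M ,
\]
where $M$ can be omitted if $t$ is $f$-free.

Now let $t_j\sigma \inorm w_j$ for all $j$, and consider a normal position $j$.
As $t_j$ is $f$-free, $\dheight(t_j\sigma) \leqslant q$. By Lemma~\ref{l:aux},
the variables of $t_j$ occur in normal arguments of $l$, so
$\depth(t_j\sigma) \leqslant n + K$ by~\eqref{e:depth}.
Lemma~\ref{l:innermost}(2) gives $\depth(w_j) \leqslant n' := n + K + Kq$. Hence
$g(w_1,\dots,w_m)$ is an $n'$-bounded call if $g \in \DS$, and a normal form if
$g \in \CS$. Its derivation height is at most $P(n')$ by~(a). Since
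$Kq + P(n') = Q^P_{i+1}(n)$, Lemma~\ref{l:innermost}(1) proves the claim.

\smallskip\noindent\emph{Clause 3}, where $t = g(t_1,\dots,t_m)$ and $f \sim g$.
Here $t$ is not $f$-free, and $g \in \DS$ by admissibility. By the two multiset
comparisons, each $t_j$ satisfies $s \geqpop t_j$ for some argument $s$ of $l$.
So $t\sigma$ is a call by $(*)$. By Lemma~\ref{l:values}, the map
$s \mapsto \depth(s\sigma)$ turns $\nrm(l) \gpopmul \nrm(t)$ into
$\prof(l\sigma) \gmul \prof(t\sigma)$. Thus $l\sigma \sqsupset t\sigma$, and
$\dheight(t\sigma) \leqslant M$ by~(b).
\end{proof}

\section{Counting Recursive Calls}\label{s:count}

Define polynomials $P_\rho$, which depend only on $K$ and $\rho$, by
\begin{equation}\label{e:P}
  P_0(n) = 0, \qquad
  P_{\rho+1}(n) = (n+1)^K \cdot \bigl(1 + Q^{P_\rho}_K(n)\bigr) .
\end{equation}

\begin{lemma}\label{l:count}
Let $l \gpop r$ hold for all rules of $\RS$. Then for all $n$, every $n$-bounded
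call $c$ whose root has rank less than $\rho$ satisfies
$\dheight(c) \leqslant P_\rho(n)$.
\end{lemma}
\begin{proof}
We use induction on $\rho$, the case $\rho = 0$ being void. Assume the claim for
$\rho$, fix $n$, and put $B = 1 + Q^{P_\rho}_K(n)$.

Let $\mathcal{M}$ be the set of multisets over $\{1,\dots,n\}$ with at most $K$
elements. Padding with zeros to length $K$ shows
$|\mathcal{M}| \leqslant (n+1)^K$. The profile of an $n$-bounded call $c$ lies in
$\mathcal{M}$, so the number
\[
  h(c) = \bigl|\{A \in \mathcal{M} \mid \prof(c) \geqmul A\}\bigr|
\]
lies between $1$ and $(n+1)^K$. If $c \sqsupset c'$, then $c'$ is again
$n$-bounded and its root has the same rank. Moreover $h(c') < h(c)$, because
$\gmul$ is transitive and irreflexive.

It suffices to prove $\dheight(c) \leqslant h(c) \cdot B$ for all $n$-bounded
calls $c$ with root of rank at most $\rho$. We do so by side induction on $h(c)$.
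The arguments of $c$ are normal forms, so every nonempty derivation from $c$
begins with a root step $c = l\sigma \irew r\sigma$. Apply Lemma~\ref{l:rhs} with
$t = r$, $i = K$, $P = P_\rho$ and $M = (h(c)-1) \cdot B$. Assumption~(a) holds
by the main induction hypothesis, and (b) by the side induction hypothesis. The
derivation therefore has length at most
\[
  1 + \dheight(r\sigma)
  \leqslant 1 + Q^{P_\rho}_K(n) + (h(c)-1) \cdot B
  = h(c) \cdot B . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Values are normal forms, so basic terms are calls. All ranks are less than
$|\DS|$, so by Lemma~\ref{l:count} we can take $P = P_{|\DS|}$. The claim on
runtime complexity follows since $P$ is monotone and the depth of an argument is
at most the size of the term.
\end{proof}

This completes the proof. The degree can be read off the recurrences.

\begin{corollary}\label{c:degree}
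If $f$ has rank $\rho$, then the polynomial in Theorem~\ref{t:main} can be chosen
of degree at most $(2K)^{K^\rho}$ for basic terms with root $f$.
\end{corollary}
\begin{proof}
Let $d_\rho$ be the degree of $P_{\rho+1}$. Then $d_0 = K$, and
$d_\rho \geqslant K$ for all $\rho$. If $P$ has degree $d \geqslant 1$, then
$Q^P_i$ has degree at most $d^i$ by~\eqref{e:Q}. Hence
$d_{\rho+1} \leqslant K + d_\rho^K \leqslant 2d_\rho^K$. As $K \geqslant 2$, we
get $2d_{\rho+1} \leqslant (2d_\rho)^K$, and so
$2d_\rho \leqslant (2K)^{K^\rho}$.
\end{proof}

\begin{example}\label{ex:degree}
Doubly exponential growth in the rank cannot be avoided. Extend
Example~\ref{ex:mult} by the rules $\m{p}_0(x;) \to {\times}(x,x;)$ and
$\m{p}_{i+1}(x;) \to \m{p}_i(\m{p}_i(x;);)$ for $i < \rho$, where
$\m{p}_\rho \succ \dots \succ \m{p}_0 \succ {\times}$. The resulting TRS is
predicative recursive, we can take $K = 3$, and $\rk(\m{p}_\rho) = \rho + 2$. The
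term $\m{p}_\rho(\m{s}^n(\m{0});)$ normalises to $\m{s}^N(\m{0})$ with
$N = n^{2^{2^\rho}}$. By Lemma~\ref{l:innermost}(2), its derivation height is at
least $(N-n-1)/3$.
\end{example}

\section{Parameter Substitution}\label{s:ps}

The order \POPPS\ of~\cite[Section~8]{AM12} permits computation in the safe
arguments of a recursive call. It orients, for instance, the rule
$\m{rev}(\m{cons}(x,xs);ys) \to \m{rev}(xs;\m{cons}(x,ys))$ when
$\m{rev} \succ \m{cons}$.

\begin{definition}\label{d:ps}
The relation $\gps$ is defined like $\gpop$, except that the condition on safe
arguments in clause~3 becomes:
\begin{itemize}
\item $s \gps t_j$ and $t_j$ is $f$-free, for all safe positions $j$.
\end{itemize}
\end{definition}

Here, too, \cite{AM12} has $(\dagger)$ in place of $f$-freeness, and
Remark~\ref{r:proviso} applies.

\begin{theorem}[Avanzini and Moser]\label{t:ps}
The conclusion of Theorem~\ref{t:main} holds, with the same polynomial, if
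$l \gps r$ for all rules of $\RS$, for some admissible precedence and safe
mapping.
\end{theorem}
\begin{proof}
Clause~3 was used only in the last case of Lemma~\ref{l:rhs}, so we redo that
case. Let $t = g(t_1,\dots,t_m)$ with $f \sim g$, so that $t$ is not $f$-free. As
before, the normal arguments of $t\sigma$ are normal forms, and the multiset of
their depths is smaller than $\prof(l\sigma)$. Hence whenever
$t_j\sigma \inorm w_j$ for all $j$, we have
$l\sigma \sqsupset g(w_1,\dots,w_m)$, and this call has derivation height at most
$M$ by~(b). Each safe argument $t_j$ is $f$-free and satisfies $l \gps t_j$, so
$\dheight(t_j\sigma) \leqslant q$ by induction hypothesis.
Lemma~\ref{l:innermost}(1) now gives
$\dheight(t\sigma) \leqslant M + Kq \leqslant M + Q^P_{i+1}(n)$.
\end{proof}

\section{Conclusion and Future Work}\label{s:conclusion}

The polynomial bound for \POP\ and \POPPS\ follows from one induction over
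right-hand sides and one count of multisets, repeated for each rank. The
characterisations of the polytime computable functions
in~\cite[Sections~7 and~8]{AM12} use this bound only through its statement, so
the present proof can be substituted there.

The recurrences \eqref{e:Q} and \eqref{e:P} use the single constant $K$ for all
rules, and are therefore coarse for most systems. Tracking the number of normal
arguments and the nesting in normal positions for each symbol may give degrees
that are useful in an automated analysis. We have not pursued this.

\end{document}
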